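\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\DO}{\mathrm{Det}\,\mathcal{O}_{\X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Exact number of sensors for the full observability of R\"ossler networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Full observability of R\"ossler networks}
\institute{}
\maketitle

\begin{abstract}
A network of $N$ R\"ossler systems is fully observable when $3N$ coordinates,
made of measured variables and their successive derivatives, have a Jacobian
determinant that never vanishes. For a coupling through variable $y$,
computations on dyads and triads have suggested that $N$ variables must be
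measured in at least half of the nodes, and that sensors can be placed by pairing
neighbours. We replace these rules by an exact criterion: the block of the
coupling matrix that leads from the non-measured to the measured nodes must have
full column rank. This condition is always sufficient and gives a polynomial
reconstruction of the state. When $y$ is recorded at every measured node, we prove
that it is necessary, on every topology, for almost all node parameters and
coupling gains. The minimal number of measured nodes is then $N$ minus the largest
rank of a cut of the coupling matrix. It equals $N$ minus the matching number for
trees and for generic weights, and $N-1$ for a uniformly coupled complete graph.
For generic weights and parameters, the same minimum holds for any choice of
variables when the determinant is required to be constant.
\end{abstract}

\section{Introduction}

Take $N\ge2$ R\"ossler systems \cite{Ros76} placed on a weighted directed graph and
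coupled through variable $y$,
\begin{equation}\label{net}
\begin{aligned}
\dot x_i&=-y_i-z_i,\\
\dot y_i&=x_i+a_iy_i+\textstyle\sum_jW_{ij}(y_j-y_i),\\
\dot z_i&=b_i+z_i(x_i-c_i).
\end{aligned}
\end{equation}
Here $W_{ij}$ is the weight of the edge from node $j$ to node $i$, and $W_{ii}=0$. A
uniform coupling is $W=\rho A$, with $A$ the adjacency matrix. We abbreviate the
second equation as $\dot y=x+By$. The nodes split into the measured ones, $M$, and
the others, $U$. The submatrix of $W$ with rows $I$ and columns $J$ is $W[I,J]$.

Graphical methods give necessary conditions on $M$ \cite{Liu13,Let18}, but they may
ask for a single sensor in an arbitrarily large network. From dyads and triads,
Sendi\~na-Nadal and Letellier \cite{Sen19} inferred that full observability needs
$N$ variables measured in at least half of the nodes, and they placed the sensors
by pairing neighbours. The pairing was later made into a hierarchical procedure
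\cite{Sen22}, which has recently been used for control \cite{Sen26}. To our
knowledge, the lower bound has not been proved and the true minimum is not known.
The difficulty is that a sensor may be differentiated up to $3N-1$ times, and
cancellations in the resulting determinant must be ruled out.

We show that the relevant condition is
\begin{equation}\label{rank}
\operatorname{rank}W[M,U]=|U| .
\end{equation}
It is sufficient for all parameter values (Proposition~\ref{suff}). Our main result
is its necessity for almost all of them (Propositions~\ref{main} and~\ref{any}).
This gives the exact number of nodes to measure, which can be almost twice the
number suggested by pairing (Section~\ref{large}).

\section{Theoretical background}

\subsection{Observability matrix}

A \emph{reconstructed vector} $\X$ is given by integers $\kappa(v)\ge0$, one per
variable $v$ of (\ref{net}), with sum $3N$. It lists $v,\dot v,\dots,v^{(\kappa(v)-1)}$,
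a block written $v^{\kappa(v)}$ as in \cite{Sen19}. The $m$ variables with
$\kappa(v)>0$ are \emph{measured}, and they belong to $N_m=|M|$ nodes. The
observability matrix $\mathcal O_{\X}$ is the Jacobian matrix of $\X$ with respect to
the state \cite{Her77,Let05}. We say that $\X$ gives \emph{full observability} if
$\DO$ has no zero in $\R^{3N}$, that is, if the singular observability manifold is
empty. A nonzero constant determinant is a special case.

The variations $(\xi,\eta,\zeta)$ of $(x,y,z)$ along a trajectory obey
\begin{equation}\label{var}
\dot\xi=-\eta-\zeta,\qquad \dot\eta=\xi+B\eta,\qquad
\dot\zeta_i=(x_i-c_i)\zeta_i+z_i\xi_i .
\end{equation}
The matrix $\mathcal O_{\X}$ maps the initial value of a solution of (\ref{var}) to
its derivatives at $t=0$ that are selected by $\X$.

\subsection{Selecting the variables to measure}\label{normal}

We call $\X$ \emph{$y$-based} if $y_i$ is measured at every node of $M$, possibly with
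$x_i$ and $z_i$. This is the natural class, since $y$ is the only variable that
alone makes an isolated node fully observable \cite{Sen19}. Let $M_2$ be the set of
nodes where at least two variables are measured.

A $y$-based vector with full observability can be simplified. First,
$\kappa(z_i)\le1$, because ${\rm d}z_i$ and ${\rm d}\dot z_i$ are proportional at $z_i=0$.
Next, suppose that $\kappa_x=\kappa(x_i)\ge2$, and put $\kappa_y=\kappa(y_i)$. Then
$\kappa(z_i)=0$, since $\dot x_i+y_i+z_i=0$. By (\ref{var}), the conditions
$\xi_i=O(t^{\kappa_x})$ and $\eta_i=O(t^{\kappa_y})$ are equivalent to
\[
\xi_i(0)=\zeta_i(0)=0,\qquad \eta_i=O(t^{\kappa}),\qquad
\kappa=\max(\kappa_y,\kappa_x-1).
\]
Replacing $(x_i^{\kappa_x},y_i^{\kappa_y})$ by $(x_i,y_i^\kappa,z_i)$ thus preserves
$M$, $M_2$ and the kernel of $\mathcal O_{\X}$ at every state. It does not increase the
number of rows, and it cannot decrease it because the kernel is trivial. We may
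therefore assume that $\X$ is \emph{reduced}, meaning that it is $y$-based with
$\kappa(x_i),\kappa(z_i)\le1$ for all $i$.

\subsection{Regular coupling matrices}

Let $I,J,V$ be disjoint sets of nodes with $|I|=|J|$. Consider the minors
$\det W[I\cup K,J\cup K]$ for $K\subset V$, where $K$ is listed last and in the same order
in the rows and in the columns. The empty minor is 1. We call $W$ \emph{regular} if,
for all $I,J,V$, either all these minors vanish, or the nonzero ones with the
smallest $|K|$ have a nonzero sum.

A term of such a minor consists of vertex-disjoint paths from $J$ to $I$ and of
cycles, which together cover $K$. For the smallest $|K|$ that admits a term there
are no cycles. Hence $W$ is regular if the signed weights of the shortest path
systems never cancel. A path system is determined by its set of undirected edges,
whose vertices of odd degree are exactly $I\cup J$. A forest has at most one such
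edge set. A ring has two complementary ones, of different sizes when $N$ is odd. In
any graph, distinct systems give distinct monomials in the weights.

For a uniform complete graph, the minors with $|I|\ge2$ have two equal rows, and for
$|I|\le1$ the minor with $K=\emptyset$ is nonzero. Finally, if $W=\diag(\rho_i)A$,
distinct sets $K$ give distinct monomials in the gains $\rho_i$. This proves the
following.

\begin{prop}\label{reg}
The matrix $W$ is regular for forests and odd rings with any weights, for uniform
complete graphs, and for almost all weights, symmetric or not, on any graph. For any
$A$, the matrix $\diag(\rho_i)A$ is regular for almost all gains $\rho_i$.
\end{prop}

\subsection{Tools from linear algebra and combinatorics}

We use five standard facts. In the first two \cite[Chs.~40--41]{Sch03}, a finite
spanning family of vectors carries real weights, called \emph{levels}.

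\begin{description}
\item[(F1)] A basis is \emph{heaviest}, that is, of maximal total level, if and only if
each vector of the family is a combination of basis vectors of level at least its
own. A heaviest basis has as many members above any threshold as a basis can have.
It is unique if the levels are distinct.
\item[(F2)] Let the family lie in $\R^{3N}$ and be split into $N$ groups. A basis is
\emph{balanced} if it has three members in each group. One exists unless some $k$
groups span fewer than $3k$ dimensions (Rado). If one exists, a constant can be added
to the levels of each group so that a balanced basis becomes heaviest (Edmonds'
matroid intersection theorem and linear programming duality).
\item[(F3)] The distance from $w^0$ to a nonempty polyhedron $\{w:Hw\le h\}$ is at most
a constant, depending only on $H$, times the largest violation of the inequalities
at $w^0$ \cite{Hof52}.
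\item[(F4)] If the rank of a smooth family of matrices has a local maximum at
$\varepsilon=0$, its derivative there maps the kernel into the image.
\item[(F5)] For integers $0\le n_1<\dots<n_k$ and $0\le r_1<\dots<r_k$, the determinant
$\det\bigl[\binom{n_i}{r_j}\bigr]$ is positive if $r_i\le n_i$ for all $i$ \cite{Ges85}.
\end{description}

\section{Observability of the node dynamics}

\subsection{A node at large amplitude}\label{node}

Differentiating the last equation of (\ref{var}) gives
\begin{equation}\label{zeta}
\zeta_i^{(j)}=F_{ij}\,\zeta_i+\sum_{r=0}^{j-1}C_{ijr}\,\xi_i^{(r)} .
\end{equation}
The coefficients are polynomials in the state. They satisfy $F_{i0}=1$ and
\[
F_{i,j+1}=\dot F_{ij}+(x_i-c_i)F_{ij},\qquad C_{i,j+1,r}=\dot C_{ijr}+C_{ij,r-1},
\]
where $C_{ij,-1}$ stands for $z_iF_{ij}$ and $C_{ijr}=0$ for $r\ge j$. Give degree 1 to
all $x_i,y_i$ and degree $\gamma_i\in(0,2)$ to $z_i$. A time derivative raises the degree
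of $x_i$ or $y_i$ by less than 1. It raises that of $z_i$ by 1, through the term
$x_iz_i$ only. By induction, up to terms of lower degree,
\begin{equation}\label{lead}
F_{ij}=x_i^j+\cdots,\qquad C_{ijr}=\binom{j}{r+1}z_ix_i^{j-1-r}+\cdots .
\end{equation}

Put $L=3N$, let $e_0,\dots,e_{L-1}$ be the standard basis of $\R^L$, and let
$\varphi(q)=\sum_{j=0}^{L-3}q^je_{j+2}$. The leading contribution of a node to $\DO$
will be described by the $L\times3$ matrix
\begin{equation}\label{Z0}
Z^0(p,q)=\bigl[\,e_0+\tfrac p2\varphi''(q),\ \ e_1-p\varphi'(q),\ \ \varphi(q)\,\bigr].
\end{equation}
Up to sign, and with $i<j<k$, its maximal minors are
\[
\begin{array}{l@{\qquad}l}
\text{rows}&\text{minor}\\ \hline
0,\ 1,\ j+2&q^j\\
0,\ i+2,\ j+2&(j-i)\,p\,q^{i+j-1}\\
1,\ i+2,\ j+2&\frac12(j-i)(i+j-1)\,p\,q^{i+j-2}\\
i+2,\ j+2,\ k+2&\frac12(j-i)(k-i)(k-j)\,p^2q^{i+j+k-3}.
\end{array}
\]
Only the minor with rows $1,2,3$ vanishes.

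Give $e_0$, $e_1$ and $e_{j+2}$ the distinct levels $2$, $1$ and $j+\frac12$. With
$\deg p=\frac12$ and $\deg q=1$, the degree of a minor is the total level of its rows
minus $\frac72$, and $\{e_1,e_2,e_3\}$ is strictly the lightest triple. Let
$\tau:\R^L\to\R^3$ be linear and onto. By (F1), there is a unique heaviest triple
that $\tau$ maps to a basis. Unless it is $\{e_1,e_2,e_3\}$, it gives a term that
cannot cancel in the Cauchy--Binet expansion of $\det\tau Z^0$. We obtain the
following.

\begin{prop}\label{one}
If $\tau$ maps a triple of the $e_n$ other than $\{e_1,e_2,e_3\}$ to a basis, then
$\det\tau Z^0(p,q)\not\equiv0$.
\end{prop}

\subsection{Nodes with equal rates}

The zeros of $\DO$ will come from nodes that have nearly the same rate $q$. We need
two results on determinants of real polynomial curves $g_1,\dots,g_r$.

First let the curves lie in $\R^r$, and suppose that
$P(q)=\det[g_1(q_1),\dots,g_r(q_r)]$ is a nonzero polynomial with
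$P(s,\dots,s)\equiv0$. Take a minimal set $T$ such that $P$ vanishes whenever the
$q_k$, $k\in T$, are equal. Fixing the other variables at generic values and taking the
quotient by their columns, we may assume that $T$ contains all the indices. By
minimality, for generic $s$ any $r-1$ of the $g_k(s)$ are independent. They span the
same hyperplane $\ker\omega(s)$, where $\omega$ is a polynomial covector. This
hyperplane is not constant, since $P\not\equiv0$. Hence
$\omega\cdot g_k'=-\omega'\cdot g_k\ne0$ for some $k$ and generic $s$. When the other
variables equal $s$, $P$ is a nonzero multiple of $\omega(s)\cdot g_k(q_k)$, which has a
simple zero at $q_k=s$.

\begin{prop}\label{sign1}
If $P=\det[g_1(q_1),\dots,g_r(q_r)]\not\equiv0$ and $P(s,\dots,s)\equiv0$, then $P$
takes both signs.
\end{prop}

Now let the curves lie in $\R^{r+3}$, let $g=\sum_k\sigma_kg_k$ with constant
$\sigma_k$, and suppose that
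\begin{equation}\label{P3}
P(q,t)=\det[g_1(q_1),\dots,g_r(q_r),g(t),g'(t),g''(t)]\not\equiv0 .
\end{equation}
We show that $P$ changes sign. After a quotient as above, all $\sigma_k$ are nonzero.
If $P(s,\dots,s,t)\equiv0$, Proposition~\ref{sign1} applies at a generic $t$.

Otherwise, for generic $s$, the covectors that annihilate all $g_k(s)$ form a space
$\Omega(s)$ of dimension 3. Define the \emph{order} of a covector $u$ as that of
$h\mapsto u\cdot g(s+h)$ at $h=0$. The Wronskian of these functions over a basis of
$\Omega(s)$ is a nonzero multiple of $P(s,\dots,s,s+h)$. On a suitable interval of
$s$, the space $\Omega(s)$ therefore has an analytic basis $u_1,u_2,u_3$ with constant
orders $1\le n_1<n_2<n_3$.

Put $\omega=u_3$. Differentiating the identities $\omega\cdot g^{(i)}=0$, $i<n_3$, shows
that $\omega^{(j)}$ has order $n_3-j$ for $j\le n_3$. Let $d$ be the least integer with
$\omega^{(d)}\notin\Omega$ for generic $s$. Then $1\le d\le3$, and we can take
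$u_{3-j}=\omega^{(j)}$ for $j<d$. Put $n=n_{4-d}=n_3-d+1$. If $n=1$, the orders are
$1,2,3$, so the Wronskian has a zero of order 3 and changes sign.

If $n\ge2$, fix $s$ and $k$ with $\omega^{(d)}\cdot g_k\ne0$. For $j<d$, the function
$u_{4-d+j}\cdot g_k(s+\varepsilon)$ has order exactly $j+1$ in $\varepsilon$. Let $u_0$
annihilate the $g_l(s)$, $l\ne k$, with $u_0\cdot g_k(s)=1$. Its order is $n_0=0$, since
$\sigma_k\ne0$. Set
\[
q_l=s\ \ (l\ne k),\qquad q_k=s+\theta h^n,\qquad t=s+h .
\]
Then $P$ is a fixed nonzero multiple of the $4\times4$ determinant obtained by applying
$u_0,\dots,u_3$ to $g_k(q_k),g,g',g''$. Divide row $i$ by $h^{n_i}$, multiply the last
two columns by $h$ and $h^2$, and let $h\to0^+$. The last three entries of row $i$ tend
to a nonzero multiple of $(1,n_i,n_i(n_i-1))$. The first entry behaves as follows.
\begin{itemize}
\item In row 0 it tends to 1, and in row $4-d$ to a nonzero multiple of $\theta$.
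\item In a row $0<i<4-d$ it is $O(h^{n-n_i})$, and in row $4-d+j$ with $j\ge1$ it is
$O(h^{j(n-1)})$. These entries tend to 0.
\end{itemize}
The cofactors of the first column are nonzero multiples of Vandermonde determinants.
The limit is thus a nonconstant affine function of $\theta$, which takes both signs.

\begin{prop}\label{sign2}
A nonzero polynomial of the form {\rm(\ref{P3})} takes both signs.
\end{prop}

\section{Observability of the network}

\subsection{A sufficient condition}

Assume (\ref{rank}), and choose $M'\subset M$ such that $W[M',U]$ is square and
invertible. We use the blocks of \cite{Sen19}, without pairing the nodes:
\begin{equation}\label{vec}
\X=\bigl((x_k^2,y_k^4)_{k\in M'},\ (y_k^3)_{k\in M\setminus M'}\bigr).
\end{equation}
This vector has $3N$ components and $m=N$. For $k\in M'$,
\[
\ddot x_k=-\dot y_k-b_k+(\dot x_k+y_k)(x_k-c_k).
\]
A triangular polynomial change of coordinates, of determinant $\pm1$, therefore
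replaces $x_k,\dot x_k,y_k^{(3)}$ by $y_k^{(j+1)}-x_k^{(j)}$, $j=0,1,2$. These are the
components of
\[
B[M',M]\,y_M^{(j)}+W[M',U]\,y_U^{(j)},\qquad j=0,1,2 .
\]
The $y_M^{(j)}$ belong to $\X$, so three inversions of $W[M',U]$ give
$y,\dot y,\ddot y$ at all nodes. Finally $x=\dot y-By$ and $z=-y-\ddot y+B\dot y$, a
linear change of determinant $\pm1$.

\begin{prop}\label{suff}
If {\rm(\ref{rank})} holds, then for all parameter values the vector {\rm(\ref{vec})} is a
bijection of $\R^{3N}$ with a polynomial inverse, and
\begin{equation}\label{cube}
\DO=\pm\bigl(\det W[M',U]\bigr)^3 .
\end{equation}
\end{prop}

\subsection{The linear part of the network}

We turn to necessity. Until the end of Section~\ref{nec}, $\X$ is reduced and
$\kappa_k=\kappa(y_k)$. Represent a function $u(t)$ by the formal series
$\hat u=\sum_nu^{(n)}(0)S^n$. The first two equations of (\ref{var}) become
\[
\hat\eta=Gf,\qquad G=(1+S^2-SB)^{-1},\qquad f=\eta(0)+S\xi(0)-S^2\hat\zeta .
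\]
We take $f$ modulo $S^L$ and write $f=\sum f_{in}e_{in}$, where $e_{in}$ is $S^n$ placed at
node $i$. Let $\T f\in\R^{3N}$ list, for each $k\in M$, the first $\kappa_k$ coefficients
of $(Gf)_k$, followed by $f_{k1}$ if $x_k$ is measured and $-f_{k2}$ if $z_k$ is measured.
These are the derivatives selected by $\X$. The map $\T$ does not depend on the state
or on $b,c$. If $\T f=0$, then $f_{k0}=0$ for $k\in M$, and so
\begin{equation}\label{shift}
\T f=0\ \Longrightarrow\ \T S^nf=0\quad(n\ge2).
\end{equation}
This also holds for $n=1$ when $S^2$ divides $f$.

Insert $\xi_i^{(r)}(0)=-\eta_i^{(r-1)}(0)+f_{i,r+1}$, $r\ge1$, into (\ref{zeta}). We get
$f=Z\delta+Ef$, where $\delta=(\eta_i(0),\xi_i(0),-\zeta_i(0))_i$. The matrix $Z$ is block
diagonal, and its $i$th block has columns
\[
e_{i0}+\sum_jC_{ij1}e_{i,j+2},\qquad e_{i1}-\sum_jC_{ij0}e_{i,j+2},\qquad
\sum_jF_{ij}e_{i,j+2}.
\]
The only nonzero components of $Ef$ are
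\begin{equation}\label{E}
(Ef)_{l,j+2}=\sum_{r=2}^{j-1}C_{ljr}(Gf)_{l,r-1}-\sum_{r=1}^{j-1}C_{ljr}f_{l,r+1}.
\end{equation}
The map $E$ strictly raises the power of $S$, so it is nilpotent, and
\begin{equation}\label{closed}
\DO=\pm\det\bigl(\T(1-E)^{-1}Z\bigr).
\end{equation}

We need two properties of $\ker\T$. For the first, let $W$ be regular, fix integers
$n_i\ge4$, and let $\J$ be the span of the $e_{in}$ with $n\ge n_i$. By the Smith form over
$\R[[S]]$, $\dim\T\J$ equals $\sum_k\kappa_k$ minus the least order in $S$ of a maximal
minor of
\[
\bigl[\,G[M,\cdot]\diag(S^{n_i}),\ \diag(S^{\kappa_k})\,\bigr].
\]
Each such minor is, up to sign, a power of $S$ times a minor $\det G[I',J']$. Write
$G^{-1}=\Lambda-SW$, with $\Lambda$ diagonal. Put $I=I'\setminus J'$ and
$J=J'\setminus I'$, and let $V$ be the complement of $I'\cup J'$. Jacobi's formula for the
minors of an inverse gives
\[
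\det G[I',J']=\pm\det G\sum_{K\subset V}(-S)^{|I|+|K|}
\det W[I\cup K,J\cup K]\prod_{l\in V\setminus K}\Lambda_l .
\]
Since $\Lambda(0)=1$ and $W$ is regular, no other invertible diagonal $\Lambda$ gives
this minor a smaller order. Hence $\dim\T\J$ cannot increase when $\Lambda_l$ is
replaced by $\Lambda_l-\varepsilon u(S)$, for any series $u$ and small $\varepsilon$. The
derivative of $\T f$ with respect to $\varepsilon$, for $f\in\J$, is
$\T\bigl(u\,(Gf)_l\,e_{l0}\bigr)$. Fact (F4) gives the following.

\begin{prop}\label{ker1}
Let $W$ be regular and $f\in\J\cap\ker\T$. If $(Gf)_{ln}\ne0$, then
$\T e_{ln'}\in\T\J$ for all $n'\ge n$.
\end{prop}

For the second property, call $a=(a_1,\dots,a_N)$ \emph{generic for $W$} if, for every
reduced $\X$ and every set $\Sigma$ of vectors $e_{in}$, the rank of $\T\Sigma$ is maximal
as a function of $a$. These are finitely many conditions. They hold outside the zero
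set of a nonzero polynomial in $a$ that depends only on $W$.

Let $a$ be generic, and let $f\in\ker\T$ be supported on $\Sigma$, with $f_{i0}\ne0$. Node
$i$ is then not measured, and $(\partial\T/\partial a_i)f=\T\bigl(S(Gf)_i\,e_{i0}\bigr)$.
The series $S(Gf)_i$ begins with $f_{i0}S$. We apply (F4) again.

\begin{prop}\label{ker2}
Let $a$ be generic and let $f\in\ker\T$ be supported on $\Sigma$, with $f_{i0}\neq0$. Then
$\T e_{i1}$ lies in the span of $\T\Sigma$ and of the $\T e_{in}$, $n\ge2$.
\end{prop}

\subsection{Leading term of the determinant}

We now show that, along suitable curves going to infinity, the feedback $E$ does not
affect the leading term of (\ref{closed}). The use of dual weights to find the leading
term of a determinant is classical \cite{Mur00}. The removal of $E$ was suggested by
the theorem of Fleischer and Skutella that optimal flows over time need no
intermediate storage \cite{Fle03}, although we do not use that theorem.

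Let $W$ be regular and $\T$ onto. Call $(w,\gamma)\in\R^N\times(1,2)^N$ \emph{ordered} if
\[
w_k\ge w_l\ \Rightarrow\ \gamma_k\ge\gamma_l,\qquad
w_k\ge w_l+1\ \Rightarrow\ \gamma_k>\gamma_l .
\]
Fix such a pair and $p,q\in\R^N$, and consider the states
\begin{equation}\label{curve}
x_i=q_i\lambda,\qquad y_i=0,\qquad z_i=p_i\lambda^{\gamma_i},\qquad\lambda\to+\infty .
\end{equation}
Give $e_{in}$ and $\T e_{in}$ the level
\[
\ell_{i0}=w_i+2,\qquad \ell_{i1}=w_i+1,\qquad \ell_{in}=w_i+\gamma_i+n-2\quad(n\ge2).
\]
Let $\B$ be a set of vectors $e_{in}$ whose images form a heaviest basis. We use this
basis as coordinates in $\R^{3N}$, so that $\T\iota=1$ for the inclusion $\iota$ of the
span of $\B$. By (F1), $\T e_{in}$ involves only basis vectors of level at least
$\ell_{in}$. Let $\T^0e_{in}$ be its part of level exactly $\ell_{in}$.

Let $\Delta_\B$ and $\Delta_0$ be the diagonal matrices of the $\lambda^{\ell_{in}}$ for
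$e_{in}\in\B$ and for $n\le2$, respectively. Then
$\Delta_\B^{-1}\T\diag(\lambda^{\ell})\to\T^0$. By (\ref{lead}),
$\diag(\lambda^{-\ell})Z\Delta_0\to Z^0=\bigoplus_iZ^0(p_i,q_i)$. Hence
\begin{equation}\label{open}
\Delta_\B^{-1}\T Z\Delta_0\longrightarrow\T^0Z^0 .
\end{equation}

\paragraph{Raising the levels.}
For $n\le3$ put $\bar\ell_{in}=\ell_{in}$. For $n\ge4$, let $\bar\ell_{in}\ge\ell_{in}$ be the
largest $d\le\infty$ such that $\T e_{in}$ is a combination of vectors $\T e_{kn'}$ with
$n'\ge4$ and $\ell_{kn'}\ge d$. Then $\T e_{in}$ involves only basis vectors of level at
least $\bar\ell_{in}$. Multiplying the defining relation by $S$ gives
\begin{equation}\label{step}
\bar\ell_{i,n+1}\ge\bar\ell_{in}+1\qquad(n\ge2),
\end{equation}
the cases $n=2,3$ being immediate. Proposition~\ref{ker1} thus applies to the span
$\J_d$ of the $e_{in}$ with $n\ge4$ and $\bar\ell_{in}\ge d$. It yields
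\begin{equation}\label{inherit}
f\in\J_d\cap\ker\T,\quad(Gf)_{ln}\ne0\quad\Longrightarrow\quad\bar\ell_{ln}\ge d .
\end{equation}
For $d=\infty$, (\ref{E}) and (\ref{inherit}) show that $E$ preserves $\J_\infty$, on which
$\T$ vanishes. Passing to the quotient by $\J_\infty$ does not change (\ref{closed}). On
this quotient all $\bar\ell_{in}$ are finite, and we put
$\Delta=\diag(\lambda^{\bar\ell})$.

\paragraph{The feedback is small on the kernel.}
Let $\Pi=1-\iota\T$, a projection onto $\ker\T$. We claim that
\begin{equation}\label{small}
\Delta^{-1}E\Pi\Delta\longrightarrow0 .
\end{equation}
Take $f=\Pi e_{in}$ and $d=\bar\ell_{in}$. Then $\T f=0$, and $\bar\ell\ge d$ on the support of
$f$. By (\ref{lead}), $C_{ljr}=O(\lambda^{\gamma_l+j-1-r})$. It is therefore enough to check,
for each nonzero term of (\ref{E}), that
\[
\bar\ell_{l,j+2}>d+\gamma_l+j-1-r .
\]
For a term of the second sum, (\ref{step}) gives $\bar\ell_{l,j+2}\ge d+j+1-r$, which
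suffices because $\gamma_l<2$. For a term of the first sum we have $r\ge2$ and
$(Gf)_{l,r-1}\neq0$, and by (\ref{step}) it suffices to prove
$\bar\ell_{l,r+3}>d+\gamma_l$.

If $w_l+3>d$, this follows from $\bar\ell_{l,r+3}\ge\ell_{l5}=w_l+3+\gamma_l$. Suppose that
$w_l+3\le d$, and let $e_{kn'}$ be in the support of $f$. If $n'\ge1$, then
$\bar\ell_{k,n'+4}>d+2>d+\gamma_l$. If $n'=0$, then $w_k+2\ge d\ge w_l+3$, so
$\gamma_k>\gamma_l$ and
\[
\bar\ell_{k4}\ge w_k+2+\gamma_k>d+\gamma_l .
\]
Thus $S^4f\in\J_{d'}$ for some $d'>d+\gamma_l$. Also $S^4f\in\ker\T$ by (\ref{shift}), and
$(GS^4f)_{l,r+3}\ne0$. Now (\ref{inherit}) gives $\bar\ell_{l,r+3}\ge d'$, which proves
(\ref{small}).

\paragraph{Removing the feedback.}
Since $1-E\Pi=1-E+E\iota\T$, a row operation gives
\[
\det\begin{bmatrix}1-E&\ Z\\-\T&\ 0\end{bmatrix}
=\det\begin{bmatrix}1-E\Pi&\ Z\\-\T&\ 0\end{bmatrix}.
\]
Take Schur complements and use $\det(1-E)=1$. For large $\lambda$,
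\[
\det\bigl(\T(1-E)^{-1}Z\bigr)=\det(1-E\Pi)\,\det\bigl(\T(1-E\Pi)^{-1}Z\bigr).
\]
By (\ref{small}), the first factor tends to 1. The matrices $\Delta_\B^{-1}\T\Delta$ and
$\Delta^{-1}Z\Delta_0$ are bounded, so $\Delta_\B^{-1}\T(1-E\Pi)^{-1}Z\Delta_0$ has the same
limit as (\ref{open}). We have proved the following.

\begin{prop}\label{asym}
Let $W$ be regular, $\T$ onto and $(w,\gamma)$ ordered. Along {\rm(\ref{curve})},
\[
\DO=C\lambda^{D}\bigl(P(p,q)+o(1)\bigr),\qquad P=\det\T^0Z^0,
\]
where $C\ne0$ does not depend on $p,q$, and
$D=\sum_{e_{in}\in\B}\ell_{in}-\sum_i(\ell_{i0}+\ell_{i1}+\ell_{i2})$.
\end{prop}

\subsection{Necessity of the rank condition}\label{nec}

Let $W$ be regular and $a$ generic. Assume that $\X$ gives full observability, so that
$\T$ is onto, and that some vector $v\ne0$ supported on $U$ satisfies
$W[M_2,U]v=0$. We derive a contradiction by making $P$ change sign.

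\paragraph{Choice of the scales.}
Along (\ref{curve}), $\DO$ is a nonzero finite combination of nonnegative powers of
$\lambda$, so it cannot tend to 0. Hence $D\ge0$ for every ordered pair. Group the
vectors $\T e_{in}$ by node. If no balanced basis existed, (F2) would give a set $T$ of
nodes at which every basis has fewer than $3|T|$ members. The ordered pair
$w=\theta\mathbf 1_T$, $\gamma=\frac32+\frac14\mathbf 1_T$ would then have $D<0$ for large
$\theta$. So a balanced basis exists.

For given $\gamma$, let $h_\gamma(\B)$ be the total level of a basis when $w=0$, and let
$h_\gamma^*$ be its maximum over balanced bases. Write $\B_i$ for the part of $\B$ at node
$i$. The vectors $w$ that make a balanced basis heaviest form the polyhedron
\[
\sum_i(|\B_i|-3)\,w_i\le h^*_\gamma-h_\gamma(\B)\qquad\text{for all bases }\B .
\]
It is nonempty by (F2). Take a point $w^0$ of it for $\gamma_i\equiv\frac32$, and then set
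$\gamma_i=\frac32+\varepsilon w_i^0$. By (F3), the new polyhedron contains a point
$w=w^0+O(\varepsilon)$. For small $\varepsilon>0$, $w_k\ge w_l$ implies $w^0_k\ge w^0_l$, and
$w_k\ge w_l+1$ implies $w^0_k>w^0_l$. The pair $(w,\gamma)$ is therefore ordered. We fix
it, together with a balanced heaviest basis $\B$.

\paragraph{The polynomial $P$ is not zero.}
Suppose that $e_{i0}\notin\B$. Proposition~\ref{ker2}, applied to $\Pi e_{i0}$, puts
$\T e_{i1}$ in the span of vectors of level greater than $\ell_{i1}$, because
$\gamma_i>1$. By (F1), $e_{i1}\notin\B$. In particular $\B_i\ne\{e_{i1},e_{i2},e_{i3}\}$ for
every $i$.

Start from the basis $\T^0\B$ and treat the nodes one at a time. At node $i$, let $\tau$ be
$\T^0$ followed by the quotient by the other $3N-3$ columns. By
Proposition~\ref{one}, for suitable $p_i,q_i$ we still have a basis after replacing
$\T^0\B_i$ by the columns of $\T^0Z^0(p_i,q_i)$. After $N$ steps, $P(p,q)\ne0$.

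\paragraph{The polynomial $P$ changes sign.}
Write $P=\sum_\alpha p^\alpha P_\alpha(q)$, where $0\le\alpha_i\le2$, and choose a vertex
$\alpha$ of the convex hull of the exponents that occur. Its term dominates for
$p_i=\pm t^{\theta_i}$, with suitable $\theta_i$ and $t\to\infty$, whenever
$P_\alpha(q)\ne0$. It is thus enough to show that $p^\alpha P_\alpha(q)$ takes both signs.
This is clear if some $\alpha_i=1$.

Otherwise put $R=\{i:\alpha_i=0\}$, $Q=\{i:\alpha_i=2\}$ and
$g_i(q)=\sum_jq^j\T^0e_{i,j+2}$. By (\ref{Z0}), $P_\alpha$ is a nonzero multiple of
\begin{equation}\label{Pa}
\det\Bigl[\bigl(\T^0e_{k0},\T^0e_{k1},g_k(q_k)\bigr)_{k\in R},\
\bigl(g_u(q_u),g_u'(q_u),g_u''(q_u)\bigr)_{u\in Q}\Bigr].
\end{equation}

Suppose first that $Q=\emptyset$. For real $s$, let $f=(1+S^2-SB)v/(1-sS)$. Then
$Gf=v/(1-sS)$ vanishes on $M$, and $f$ vanishes on $M_2$. So $\T f=0$, while $f\ne0$. Each
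component of $f$ is a combination of $1$, $S$ and $S^2/(1-sS)$. The $3N$ vectors
\[
\T e_{k0},\qquad\T e_{k1},\qquad\sum_js^j\T e_{k,j+2}
\]
are therefore dependent. Replace $s$ by $\lambda s$, multiply their matrix by
$\Delta_\B^{-1}$ on the left and by $\Delta_0$ on the right, and let $\lambda\to\infty$. This
gives $P_\alpha(s,\dots,s)=0$. After a quotient by the constant columns of (\ref{Pa}),
Proposition~\ref{sign1} shows that $P_\alpha$ changes sign.

Suppose now that $u\in Q$. Since (\ref{Pa}) is not identically zero, $\R^{3N}$ is spanned
by the $\T^0e_{k0}$ with $k\in R$ and the $\T^0e_{kn}$ with $n\ge1$. Express $\T^0e_{u0}$
through those of level $\ell_{u0}$. We obtain
\[
e_{u0}-\sum_{k\in R}\sigma_ke_{k0}-f^*\in\ker\T .
\]
Here $\sigma_k\ne0$ only if $w_k=w_u$, and then $\gamma_k=\gamma_u$. Each $e_{kn'}$ in the
support of $f^*$ has either $n'=0$ and $w_k>w_u$, or $n'\ge1$ and
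$\ell_{kn'}\ge\ell_{u0}$.

Multiply this relation by $S^n$, $n\ge2$, as (\ref{shift}) allows. Every term of $S^nf^*$
has level greater than $\ell_{un}$. For $n'=0$ this holds because $\gamma_k\ge\gamma_u$. For
$n'\ge1$ the level rises by more than $n-1$, whereas $\ell_{un}-\ell_{u0}<n-2$. Hence
$\T^0e_{un}=\sum_k\sigma_k\T^0e_{kn}$ for all $n\ge2$, that is,
$g_u=\sum_{k\in R}\sigma_kg_k$. Fix the variables of the other nodes of $Q$ at generic
values, and take the quotient by all the constant columns of (\ref{Pa}).
Proposition~\ref{sign2} shows that $P_\alpha$ changes sign.

In all cases $P$ takes both signs. By Proposition~\ref{asym} so does $\DO$, which must
then vanish somewhere. With the reduction of Section~\ref{normal}, this contradiction
proves our main result.

\begin{prop}\label{main}
Let $W$ be regular, let $a$ be generic for $W$, and let $b$ and $c$ be arbitrary. If a
$y$-based vector gives full observability, then
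$\operatorname{rank}W[M_2,U]=|U|$. In particular {\rm(\ref{rank})} holds, and
$m\ge|M|+|M_2|\ge N$.
\end{prop}

\subsection{Arbitrary measured variables}

The restriction to $y$-based vectors can be removed when the determinant is required
to be constant, as it is in all the fully observable examples of \cite{Sen19}. Fix a
directed graph, and regard its weights and $a,b,c$ as free parameters. There are
finitely many vectors $\X$. Outside a proper algebraic set of parameters, $\DO$ is
therefore a nonzero constant only if it is independent of the state for \emph{all}
parameter values. Consider such an $\X$.

For $b_i=-p_iq_i$ and $c=Bp-q$, the state $(Bp,-p,p)$ is an equilibrium. Moving it to the
origin gives the case $\varepsilon_i=1$ of
\[
\dot x=-y-z,\qquad\dot y=x+By,\qquad\dot z_i=p_ix_i+q_iz_i+\varepsilon_ix_iz_i .
\]
Any nonzero $\varepsilon_i$ can be brought to 1 by rescaling node $i$, which only changes
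the weights. So, by continuity, the determinant of this system is independent of the
state for all $B,p,q,\varepsilon$. It equals its value $\Theta(B,p,q)$ at the origin, which
does not depend on $\varepsilon$. Moreover $\Theta\not\equiv0$, because
$(p,q)\mapsto(b,c)$ is a local diffeomorphism where $p=0$ and all $q_i\neq0$.

Assume $\Theta(B,p,q)\ne0$, and take $\varepsilon_i=1$ at one node $i$ and zero at the others.
Treat $\zeta_i$ as a free input of the remaining variational equations. The derivatives
selected by $\X$ become $3N$ linear forms in the other initial values and in the
$\zeta_i^{(n)}(0)$, $0\le n<L$. The same holds for $\chi_0=\zeta_i(0)$ and
$\chi_r=\xi_i^{(r-1)}(0)$, $1\le r<L$. The coefficients of all these forms involve neither
the state nor $p_i,q_i$. Up to sign, $\Theta$ is the determinant of the $3N$ forms together
with the $L-1$ relations
\[
\zeta_i^{(n)}(0)-\sum_{r\le n}\Gamma_{nr}\chi_r,\qquad1\le n<L .
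\]
Give $\zeta_i^{(n)}(0)$ the level $n+\frac12$ for $n\ge0$, and $\chi_r$ the level $r$ for
$r\ge1$. Take $x_i=\lambda$, $z_i=\lambda^{1/2}$ and the other variables zero. The induction
leading to (\ref{lead}) gives $\Gamma_{nr}\sim\binom nr\lambda^{d}$, where $d$ is the level
of $\zeta_i^{(n)}(0)$ minus that of $\chi_r$.

Expand the determinant in the relations. There is one term for each set $\Sigma$ of
$L-1$ forms, among the $\zeta_i^{(n)}(0)$ and the $\chi_r$, that completes the $3N$ forms to
a basis. Such a set is obtained from $\Sigma_0=\{\zeta_i^{(n)}(0):n\ge1\}$ by removing the
indices $n_1<\dots<n_k$ and adding $\chi_{r_1},\dots,\chi_{r_k}$, with $r_1<\dots<r_k$. Its
term is a nonzero multiple of the corresponding minor of $\Gamma$.

This minor vanishes unless $r_j\le n_j$ for all $j$. Call $\Sigma$ \emph{admissible} in that
case. Equivalently, $\Sigma$ has at least as many members below every threshold as
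$\Sigma_0$. By (F5), the term of an admissible $\Sigma$ has degree in $\lambda$ exactly equal
to the total level of $\Sigma_0$ minus that of $\Sigma$. This degree is positive unless
$\Sigma=\Sigma_0$.

Some $\Sigma$ is admissible, since $\Theta\ne0$. By (F1) with the levels reversed, the
lightest $\Sigma$ is unique and is also admissible, so its term cannot cancel. As
$\Theta$ does not depend on $\lambda$, the only admissible set is $\Sigma_0$. Its term does
not involve $p_i,q_i$. Since $i$ was arbitrary, the polynomial $\Theta$ is independent of
$p$ and $q$.

We may thus evaluate $\Theta$ at $p=q=0$. At the origin, every
$(\xi,\eta,\zeta)=(-Bv,v,-v)$ with $v\in\R^N$ is then a constant variation. The $m$ measured
variables must distinguish all of them, so $m\ge N$. If $v$ is supported on $U$ and
$W[M,U]v=0$, this variation vanishes at every measured node, so $v=0$.

\begin{prop}\label{any}
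On any directed graph, for almost all weights and node parameters, every
reconstructed vector whose determinant is a nonzero constant satisfies
{\rm(\ref{rank})} and $m\ge N$.
\end{prop}

\section{Larger networks}\label{large}

\subsection{Arbitrary topology}

Let $\mu(W)$ be the largest rank of a block $W[I,J]$ with $I\cap J=\emptyset$. It is the
largest $|U|$ allowed by (\ref{rank}), and $\mu(W)\le N/2$.
Propositions~\ref{suff} and~\ref{main} show that the minimal $N_m$ is $N-\mu(W)$ whenever
$W$ is regular and $a$ is generic.

This also covers identical nodes on a strongly connected directed graph. Consider the
matrices $B$ on that graph for which all the ranks of the $\T\Sigma$ are maximal with
respect to $B$. They form a nonempty Zariski open set, invariant under diagonal
similarity. Take a member with positive weights. By the Perron--Frobenius theorem it
has a positive eigenvector $v$, and $\diag(v)^{-1}B\diag(v)$ has equal row sums. Equal
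row sums mean equal $a_i$. The open set therefore meets the linear space
$a_1=\dots=a_N$, and so contains almost all of it. Using Proposition~\ref{reg}, we
obtain the following.

\begin{coro}\label{min}
Among $y$-based vectors with full observability, the minimal numbers of measured nodes
and of measured variables are
\[
N_m=N-\mu(W)\ \ge\ \lceil N/2\rceil,\qquad m=N .
\]
This holds for all $b,c$ in each of the following cases:
\begin{enumerate}
\item any regular $W$, and almost all $a$;
\item $W=\diag(\rho_i)A$ with any $A$, and almost all gains $\rho_i$ and $a$;
\item any strongly connected directed graph, almost all weights, and almost every common
value of the $a_i$.
\end{enumerate}
For almost all weights and node parameters on any directed graph, these are also the
minima among all vectors with a nonzero constant determinant.
\end{coro}

Condition (\ref{rank}) is unchanged when the rows of $W$ are multiplied by nonzero gains.
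This gives a statement with no exceptional parameter values. It applies, in
particular, to identical nodes with a uniform coupling.

\begin{coro}\label{robust}
For every network {\rm(\ref{net})}, a set $M$ satisfies {\rm(\ref{rank})} if and only if it
carries a $y$-based vector that keeps full observability under all sufficiently small
changes of the $a_i$ and of the gains.
\end{coro}

Let $\nu$ be the largest number of disjoint pairs of neighbours, that is, the matching
number. A nonzero term of $\det W[I,J]$ with $I\cap J=\emptyset$ is a matching, so
$\mu\le\nu$. Conversely, take a maximum matching, with heads $I$ and tails $J$. Its
monomial in $\det W[I,J]$ differs from all the others, and in a forest it is the only
one. Hence $\mu=\nu$ for generic weights, symmetric or not, and for forests with any
weights. In these cases a maximum matching gives an optimal placement.

\subsection{Star and complete networks}

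A star is regular and has $\nu=1$. It needs $N-1$ measured nodes, whatever the directions
of its edges. A uniform complete graph is also regular. All its blocks $W[I,J]$ with
disjoint nonempty $I,J$ have rank one, so it needs $N-1$ measured nodes too, although
pairing suggests $\lceil N/2\rceil$. Both counts hold for almost all $a$ and all $b,c$, so
they do not result from a symmetry between identical nodes.

\subsection{Ring network}

An odd ring is regular, and deleting one node leaves a path with a perfect matching. The
minimum is thus $(N+1)/2$. For an even ring with a uniform bidirectional coupling,
measuring every other node gives $\det W[M,U]=\pm\rho^{N/2}\bigl(1-(-1)^{N/2}\bigr)$. This
placement, proposed in \cite{Sen19}, works when $N\equiv2\pmod4$. When $4$ divides $N$, it
violates (\ref{rank}), and the polynomial identity (\ref{cube}) gives $\DO\equiv0$ for the
vector (\ref{vec}). One should then alternate two measured and two non-measured nodes,
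which makes $W[M,U]$ equal to $\rho$ times a permutation matrix.

\subsection{Random network ($N=28$)}

For the network of 28 nodes studied in \cite{Sen19}, the authors report the determinant
$\rho^{39}$ with 15 measured nodes. The exponent agrees with (\ref{cube}) for $|U|=13$.
That graph has two leaves attached to the same node, so it has no perfect matching and
$\mu\le13$. By Corollary~\ref{robust}, no $y$-based vector on 14 nodes keeps full
observability under small mismatches, however the derivatives are distributed among
the sensors.

\section{Conclusion}

For R\"ossler systems coupled through $y$, and for almost all parameters, the placement
of sensors is decided by the rank of one block of the coupling matrix. When this block has
full column rank, derivatives of order at most three reconstruct the state
polynomially. When it does not, no $y$-based vector avoids a singular observability
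manifold. This proves the lower bounds inferred in \cite{Sen19} in the settings of
Corollary~\ref{min}, and sharpens the bound on the nodes to the exact value $N-\mu(W)$.

Three cases remain outside our lower bounds. Exactly identical nodes with an exactly
uniform coupling may belong to the exceptional set, and for them we have proved only
the robust statement of Corollary~\ref{robust}. Vectors that omit $y$ at a measured node
are covered only when their determinant is constant. Other coupling functions are not
treated. Finally, as in \cite{Sen19}, we have used exactly $3N$ coordinates and the whole
state space. We make no claim about longer vectors, or about whether the singular
manifold meets the attractor.

\end{document}
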